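# Sharp mixing of Potts dynamics on Poisson trees at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Glauber dynamics for the ferromagnetic Potts model on a Poisson Galton–Watson tree with monochromatic boundary. Near-linear mixing at low temperature was known when the mean degree $d$ is large, $q\ge d^{\theta}$ for some $\theta>1$, and $\beta$ exceeds a threshold. We remove all three restrictions and find the exact leading constant in the correction to linearity. For all $d>1$, $q\ge2$ and $\beta>0$, the mixing time on $N$ vertices is
$$N^{1+\frac{c+o(1)}{\log\log N}},\qquad c=\log\frac{e^\beta+q-1}{2e^{\beta/2}+q-2}.$$
We also prove that the wired random-cluster dynamics mixes in $N(\log N)^{O(1)}$ steps for all real $q>1$ and all $\beta>0$. For non-integer $q$ this is new even on regular trees.

## 1. Results

### 1.1 Setting

Let $T$ be a Galton–Watson tree whose offspring variable $\xi$ has mean $d>1$ and satisfies, for some constant $A$,
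$$\mathbb E(\xi)_r\le A^r\quad\text{for all } r\ge1,\qquad (\xi)_r=\xi(\xi-1)\cdots(\xi-r+1). \tag{1}$$
This covers Poisson trees (with $A=d$) and all bounded offspring laws, in particular regular trees. Let $T^h$ be $T$ truncated at depth $h$, and let $\partial$ be its set of vertices at depth exactly $h$. Fix $\beta>0$ and put $w=e^\beta-1$. We consider two measures.

* For an integer $q\ge2$, the **Potts measure** $\mu$ gives a $q$-colouring $\sigma$ of $T^h$ the weight $\exp(\beta\cdot\#\{\text{monochromatic edges}\})$. All vertices of $\partial$ are fixed to one colour, denoted $+$. Leaves of depth less than $h$ are free.
* For real $q>1$, the **wired random-cluster measure** is $\pi(\omega)\propto w^{|\omega|}q^{k_\partial(\omega)}$, for $\omega\subseteq E(T^h)$. Here $k_W(\omega)$ is the number of clusters of $\omega$ that do not meet the vertex set $W$.

Let $N$ be the number of free coordinates: vertices outside $\partial$ for $\mu$, and edges for $\pi$. Glauber dynamics resamples a uniformly chosen coordinate from its conditional law. Its relaxation time is $t_{\rm rel}$ and its mixing time is $t_{\rm mix}=t_{\rm mix}(1/4)$.

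Write $\operatorname{Var}_S$ for conditional variance given all coordinates outside $S$, and put $\mathcal E(f)=\sum_x\mathbb E\operatorname{Var}_xf$. Let $C_{\rm P}$ and $C_{\rm LS}$ be the best constants in
$$\operatorname{Var}f\le C_{\rm P}\,\mathcal E(f),\qquad \operatorname{Ent}f^2\le C_{\rm LS}\,\mathcal E(f).$$

### 1.2 Previous results

**Poisson trees.** The best low-temperature result is due to Chen, Galanis, Goldberg, Mifsud, Smolarova and Zhang [5, Theorem 2]. They assume that $\theta>1$, that $d$ is sufficiently large, that $q\ge d^\theta$ is an integer, and that $\beta>(1+1.01/\theta)(\log q)/d$. For $h=\lfloor K\log_dn\rfloor$ they prove
$$t_{\rm mix}\le N\,n^{O(\beta/\log\log n)}$$
with polynomially small failure probability. They deduce the bound $Nn^{o(1)}$ for the wired random-cluster dynamics in the same range.

For general parameters, polynomial bounds were known [10, 16]. It was also known that high-degree stars slow spin dynamics by a factor $N^{\Omega(1/\log\log N)}$; see [3, 16], which treat sparse random graphs at high temperature.

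**Regular trees.** For integer $q$ and all $\beta$, the optimal bound $O(N\log N)$ is due to Martinelli, Sinclair and Weitz [14, 15] for $\mu$, and to Blanca, Chen, Štefankovič and Vigoda [2] for $\pi$. For real $q>1$, Blanca, Gheissari, Park and Zhang [4] proved the bound $N(\log N)^{O(\log\log N)}$ for $\pi$ on the $d$-ary tree when $1-e^{-\beta}>q/(d+q-1)$. The more recent papers [11, 13] concern random regular graphs.

Galanis, Goldberg and Smolarova [10] asked for sharper bounds with wired boundary, both on Poisson trees and, for non-integer $q$, on regular trees.

### 1.3 New results

Put
$$c=c(q,\beta)=\log\frac{e^\beta+q-1}{2e^{\beta/2}+q-2}>0 .$$

**Theorem 1 (Potts).** Fix an integer $q\ge2$, any $\beta>0$, and an offspring law with mean $d>1$ satisfying (1).

(a) For every $\varepsilon>0$ there is $L_0$ such that, for all $L\ge L_0$ and $h\ge1$, with probability at least $1-d^he^{-L}$,
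$$C_{\rm LS},\quad t_{\rm rel}/N,\quad t_{\rm mix}/N\ \le\ \exp\Big((c+\varepsilon)\frac{L}{\log L}\Big).$$

(b) Suppose the offspring law is Poisson. Almost surely on survival, as $h\to\infty$, each of these three quantities equals
$$\exp\Big((c+o(1))\frac{\log N}{\log\log N}\Big).$$

For $h\le K\log_dn$, take $L=(K+K')\log n$. Part (a) then gives $t_{\rm mix}\le N\,n^{(c(K+K')+o(1))/\log\log n}$ with probability at least $1-n^{-K'}$. So the conclusion of [5, Theorem 2] holds for every $d>1$, $q\ge2$ and $\beta>0$, including all critical temperatures. Part (b) shows that the constant $c$, which does not depend on $d$, is exact.

**Theorem 2 (random-cluster).** Fix a real $q>1$, any $\beta>0$, and an offspring law with mean $d>1$ satisfying (1). There are $C$ and $L_0$ such that, for all $L\ge L_0$ and $h\ge1$, with probability at least $1-d^he^{-L}$, the wired dynamics satisfies
$$C_{\rm LS}\le L^C,\qquad t_{\rm mix}\le NL^C.$$
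In particular, almost surely on survival, $t_{\rm mix}\le N(\log N)^{O(1)}$ for all large $h$.

**Corollary 3.** Fix real $d>1$, $q>1$ and $\beta>0$. With probability $1-o(1)$, every ball in $G(n,d/n)$ of radius $1\le r\le\frac15\log_dn$ has the following property: its random-cluster measure, with the vertices at distance $r$ wired, has $C_{\rm LS}\le(\log n)^{O(1)}$.

### 1.4 Method

The proof in [5] finds large regular subtrees on which the boundary colour dominates, and this requires large $d$ and $q$. We instead use the fact that the effect of the boundary decreases as the boundary recedes. This forces the expected total influence of a vertex on its descendants to grow subexponentially, for all parameters (Section 3).

We combine this with a contraction estimate and a variance recursion, following the strategy of [14, 15]. Small blocks are treated by centroid decomposition, as in [5]. To obtain the exact constant, we discard atypical boundary conditions on a block and then compute the cost of recolouring a high-degree vertex.

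Constants may depend on $q$, $\beta$ and the offspring law, but never on $h$ or $L$.

## 2. Preliminaries

### 2.1 Standard facts

**(F1)** For Glauber dynamics with stationary law $\nu$, we have $t_{\rm rel}=NC_{\rm P}$, $C_{\rm P}\le C_{\rm LS}/2$ and $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$. Moreover
$$t_{\rm mix}(\delta)\le\Big\lceil NC_{\rm LS}\Big(\log\log\frac1{\nu_{\min}}+\log\frac1{2\delta^2}\Big)\Big\rceil .$$
See [7] and [6, Fact 3.5]. The last bound uses $\operatorname{Var}_x\sqrt F\le\operatorname{Ent}_xF$. For both of our measures, $\log(1/\nu_{\min})=O(|V(T^h)|)$.

**(F2)** Under a product measure, variance is at most the sum of the expected conditional variances in the factors, and likewise for entropy. Hence $C_{\rm P}$ and $C_{\rm LS}$ of a product are at most the largest corresponding constant of a factor.

**(F3)** (Holley–Stroock [12].) If $\max(\nu/\nu')\le K\min(\nu/\nu')$, then $C_{\rm P}(\nu)\le KC_{\rm P}(\nu')$ and $C_{\rm LS}(\nu)\le KC_{\rm LS}(\nu')$.

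**(F4)** If every atom of a finitely supported probability measure has mass at least $b$, then $\operatorname{Ent}f^2\le(2+\log(1/b))\operatorname{Var}f$. This follows from [7, Theorem A.1], which gives the sharp constant $\log(1/b_*-1)/(1-2b_*)$ in terms of the least mass $b_*$.

### 2.2 Two spin systems with the same recursion

Let $T_v$ be the subtree of $T^h$ rooted at $v$. The *height* of $v$ is $h$ minus its depth.

For the random-cluster model we use a two-colour form of the Edwards–Sokal coupling [8]. Given $\omega\sim\pi$, colour the clusters meeting $\partial$ with $+$. Independently colour each other cluster $+$ with probability $1/q$, and $-$ otherwise.

On a tree, the number of minus clusters is the number of minus vertices less the number of open minus edges. So the joint weight of $(\sigma,\omega)$ is a product of local factors:

* $q-1$ for each minus vertex;
* $w$ for each open $(+,+)$ edge;
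* $w/(q-1)$ for each open $(-,-)$ edge;
* $0$ for each open bichromatic edge.

Thus $\sigma$ is a nearest-neighbour spin system with positive interaction matrix
$$J(+,+)=e^\beta,\qquad J(+,-)=1,\qquad J(-,-)=1+\frac{w}{q-1}.$$
Everything up to the end of Section 4 applies both to this system and to the Potts model, for which $J(i,j)=1+w\mathbf 1_{i=j}$.

Define
$$g(x)=\log\frac{e^{\beta+x}+q-1}{e^x+e^\beta+q-2},\qquad \varphi_+(x)=\frac{e^{\beta+x}}{e^{\beta+x}+q-1},\qquad \varphi_-(x)=\frac{e^{x}}{e^{x}+e^\beta+q-2}.$$
Then $g(0)=0$, $g(\infty)=\beta$, and
$$g'(x)=\varphi_+(x)-\varphi_-(x)=\frac{e^x(e^\beta-1)(e^\beta+q-1)}{(e^{\beta+x}+q-1)(e^x+e^\beta+q-2)}.$$
Therefore, on $[0,\infty)$,
$$0<g'\le\vartheta:=1-\varphi_-(0)<1,\qquad |(\log g')'|=|1-\varphi_+-\varphi_-|\le1. \tag{2}$$

Set $H_v=\infty$ for $v\in\partial$, and otherwise
$$H_v=\sum_{u\text{ child of }v}g(H_u)\ge0 .$$
By induction, the partition functions of $T_v$ with $\sigma_v=+$ and with $\sigma_v\ne+$ are in the ratio $e^{H_v}:(q-1)$, in both systems.

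The spins form a Markov chain down the tree. Let $K_u(i,\cdot)$ be the law of $\sigma_u$ given that the parent of $u$ has spin $i$. Then
$$K_u(+,+)=\varphi_+(H_u),\qquad K_u(j,+)=\varphi_-(H_u)\quad(j\ne+).$$
For $u\notin\partial$ and all spins $i,j$, we have
$$\|K_u(i,\cdot)-K_u(j,\cdot)\|_{\rm TV}\le\kappa_u:=g'(H_u). \tag{3}$$
This is immediate for two colours. For the Potts model and $a,j\ne+$,
$$K_u(+,a)=\frac1{e^{\beta+H_u}+q-1}\le\frac1{e^{H_u}+e^\beta+q-2}\le K_u(j,a),$$
so rows $+$ and $j$ are at distance exactly $\kappa_u$. Two distinct rows $j,j'\neq+$ are at distance $K_u(j,j)-K_u(j',j)\le K_u(j,j)-K_u(+,j)\le\kappa_u$. This proves (3).

For $v$ of height greater than $\ell\ge1$, define the total influence
$$S_\ell(v)=\sum_{u\in T_v:\ \operatorname{dist}(v,u)=\ell}\ \prod_{x\in(v,u]}\kappa_x,$$
where $(v,u]$ is the path from $v$ to $u$ with $v$ removed.

## 3. Total influence grows subexponentially

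### 3.1 Two tools

**Bounded distortion.** For $y\in[0,\infty)^k$ and $z\in[0,\beta]$, put
$$x_1=y_1+z,\qquad x_{i+1}=y_{i+1}+g(x_i),\qquad \Pi(y,z)=\prod_{i=1}^kg'(x_i).$$
The $x_i=x_i(y,z)$ are the fields along a path, read upwards. The path receives input $z$ from below and $y_i$ from its side branches. By (2),
$$\sum_{i=1}^k|x_i(y,z)-x_i(y',z')|\le\frac{|z-z'|+\|y-y'\|_1}{1-\vartheta}. \tag{4}$$
Since $\log g'$ is 1-Lipschitz, it follows that
$$\Pi(y,z)\le D\,\Pi(y,0),\qquad D:=e^{\beta/(1-\vartheta)}. \tag{5}$$

**The many-to-few formula.** Let $\mathfrak s$ be a finite rooted tree in which vertex $x$ has $r_x$ children. An *embedding* of $\mathfrak s$ in $T$ is an injection preserving the root and the parent relation.

Build a random tree $\widehat T\supseteq\mathfrak s$ as follows. Independently give each $x\in\mathfrak s$ exactly $j$ extra children with probability proportional to $(j+r_x)_{r_x}\mathbb P(\xi=j+r_x)$. Attach an independent copy of $T$ at each extra child. For every nonnegative isomorphism-invariant $F$,
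$$\mathbb E\sum_{\text{embeddings }\iota}F(T,\iota)=\Big(\prod_{x\in\mathfrak s}\mathbb E(\xi)_{r_x}\Big)\,\mathbb EF(\widehat T,\mathrm{id}). \tag{6}$$
This standard identity follows by induction on depth, since $r$ children can be embedded among $\xi$ children in $(\xi)_r$ ways. Both sides are zero if one of the factorial moments vanishes. We write $\xi^*$ for the number of extra children when $r_x=1$.

### 3.2 The first moment

On the untruncated tree, define
$$M_v^{(0)}=\beta,\qquad M_v^{(m)}=g\Big(\sum_{u\text{ child of }v}M_u^{(m-1)}\Big).$$
Thus $g(H_v)=M_v^{(m)}$ when $v$ has height $m$. We have $M_v^{(1)}<M_v^{(0)}$, and $g$ is strictly increasing. Hence $M_v^{(m+1)}\le M_v^{(m)}$, with strict inequality whenever $v$ has a descendant at distance $m$. For the root $o$, this gives
$$\delta_m:=\mathbb E\big[M_o^{(m)}-M_o^{(m+1)}\big]\in(0,\beta]. \tag{7}$$

Let $Y^{(m)}$ be the sum of $M^{(m-1)}$ over the roots of $\xi^*$ independent copies of $T$. It decreases almost surely to a limit $Y^{(\infty)}$. Take independent copies $Y_1,Y_2,\dots$ of this sequence. For $0\le m\le\infty$, set
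$$a(m,k)=d^k\,\mathbb E\,\Pi\big((Y_i^{(m+i)})_{i=1}^k,\,0\big).$$

**Lemma 4.** For every $\eta>0$ there is $C_\eta\ge1$ such that $a(m,k)\le C_\eta e^{\eta k}$ for all finite $m\ge0$ and all $k\ge1$.

*Proof.* We first show that $a(\infty,k)\le D^2$ for every $k$.

The difference $M_v^{(m)}-M_v^{(m+1)}$ equals the sum over children $u$ of $M_u^{(m-1)}-M_u^{(m)}$, multiplied by the average of $g'$ between the two arguments of $g$. Iterate this $k$ times from the root, and apply (6) to a path with $k$ edges and last vertex $u$. We obtain
$$\delta_{m+k}=d^k\,\mathbb E\Big[(z-z')\prod_{i=1}^k\bar g_i\Big].$$
Here $\bar g_i$ is the average of $g'$ between $x_i(y,z)$ and $x_i(y',z')$, where
$$z=M_u^{(m)},\qquad z'=M_u^{(m+1)},\qquad y_i=Y_i^{(m+i)},\qquad y_i'=Y_i^{(m+i+1)} .$$
The subtree at $u$ is a copy of $T$, independent of $(y,y')$.

Compare both endpoints of each interval with $x_i(y,0)$. By (2) and (4),
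$$\prod_i\bar g_i\ge D^{-2}e^{-\|y-y'\|_1/(1-\vartheta)}\,\Pi(y,0).$$
The right side is independent of $(z,z')$, and $z-z'\ge0$ has mean $\delta_m$. Therefore
$$\frac{\delta_{m+k}}{\delta_m}\ge D^{-2}d^k\,\mathbb E\Big[e^{-\|y-y'\|_1/(1-\vartheta)}\,\Pi(y,0)\Big].$$
By bounded convergence, the right side tends to $D^{-2}a(\infty,k)$ as $m\to\infty$. If this limit exceeded 1, then $\delta_m$ would be unbounded, contradicting (7). So $a(\infty,k)\le D^2$.

Choose $k_0$ with $2D^3\le e^{\eta k_0}$. By bounded convergence, there is $m_0$ such that $a(m,k_0)\le2D^2$ for all $m\ge m_0$. By (5) and independence,
$$a(m,k+k')\le D\,a(m,k)\,a(m+k,k').$$
Also $a(m,k)\le d^k$. Split a path of length $k$ into its lowest $\min(k,m_0)$ vertices, then $j$ pieces of length $k_0$, then a remainder shorter than $k_0$. This gives
$$a(m,k)\le D\,d^{m_0+k_0}(2D^3)^j\le D\,d^{m_0+k_0}e^{\eta k}.\qquad\square$$

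### 3.3 Exponential tails

Let $Z_\ell$ be the number of vertices of $T$ at depth $\ell$.

**Lemma 5.** For every $\eta>0$ there is $C'_\eta$ such that, for all $h>\ell\ge1$ and $t\ge0$,
$$\mathbb P\big(S_\ell(o)>C'_\eta(\ell+1)e^{\eta\ell}t\big)\le2e^{-t},\qquad \mathbb P\big(Z_\ell>2(\ell+1)A^\ell t\big)\le2e^{-t}.$$

*Proof.* Expand $S_\ell(o)^p$ as a sum over $p$-tuples of vertices at depth $\ell$. The union of their root paths is a *skeleton*: a rooted tree with all leaves at depth $\ell$, together with a surjection from $\{1,\dots,p\}$ onto its leaves.

Tuples correspond bijectively to pairs consisting of a skeleton, taken up to isomorphism, and an embedding of it. For $i\ge2$, the $i$-th path leaves the earlier ones at one of at most $(i-1)(\ell+1)$ vertices. So there are at most $p!(\ell+1)^p$ skeletons.

Fix a skeleton. Call its root, leaves and branching vertices *special*. There are at most $2p$ non-root special vertices, so $\sum_{x\text{ special}}r_x\le2p$. The other vertices form at most $2p$ paths, containing at most $p\ell$ vertices in total.

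Since every $\kappa_x\le1$, the weight of a tuple is at most the product of $\kappa_x$ over the non-special vertices, each counted once. In $\widehat T$, the product along one of these paths has the form $\Pi(y,z)$, which is at most $D\,\Pi(y,0)$. The vector $y$ depends only on the extra subtrees attached to that path. So these upper bounds are independent for different paths.

In (6), a path of $k$ non-special vertices also carries the factor $d^k$. Its total contribution is therefore at most $D\,a(m,k)$ for some $m$. Lemma 4 and (1) now give
$$\mathbb E\,S_\ell(o)^p\le p!\,(\ell+1)^p(ADC_\eta)^{2p}e^{\eta\ell p}.$$
The same expansion with all weights equal to 1 gives $\mathbb EZ_\ell^p\le p!(\ell+1)^pA^{p\ell}$.

Finally, if $U\ge0$ and $\mathbb EU^p\le p!\lambda^p$ for all $p$, then $\mathbb Ee^{U/(2\lambda)}\le2$. Markov's inequality gives both bounds. $\square$

## 4. Non-reconstruction on typical trees

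Let $\rho_\ell(v)$ be the largest total variation distance, over two possible values of $\sigma_v$, between the conditional laws of the spins of $T_v$ at distance at least $\ell$ from $v$. It is zero if the height of $v$ is at most $\ell$.

For positive vectors, Hilbert's projective distance is $\max_{i,j}\log\frac{x_iy_j}{x_jy_i}$. It is unchanged when both vectors are multiplied by the same positive diagonal matrix. Let $\Lambda$ be the largest such distance between two columns of $J$. Birkhoff's theorem [1] states that multiplication by $J$ contracts this distance by the factor $\gamma=\tanh(\Lambda/4)<1$.

**Lemma 6.** If $v$ has height greater than $\ell\ge1$, then $\rho_\ell(v)^2\le\frac\Lambda4\gamma^{\ell-1}S_\ell(v)$.

*Proof.* By the Markov property, it suffices to consider the spins $\tau$ at distance exactly $\ell$ below $v$. Let $P_i$ be their law given $\sigma_v=i$, and put $\psi=P_i/(P_i+P_j)$. By Cauchy–Schwarz,
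$$\|P_i-P_j\|_{\rm TV}^2\le\frac12\sum_\tau\frac{(P_i(\tau)-P_j(\tau))^2}{P_i(\tau)+P_j(\tau)}=\mathbb E_{P_i}\psi-\mathbb E_{P_j}\psi .$$

Up to a factor independent of $\tau$, the ratio $P_i(\tau)/P_j(\tau)$ is the ratio of the partition functions with boundary condition $\tau$ and root spins $i$ and $j$. Changing one spin $\tau_u$ changes the vector of partition functions at the parent of $u$ by at most $\Lambda$ in projective distance. Each of the remaining $\ell-1$ steps up to $v$ contracts this change by $\gamma$.

So $\log(P_i/P_j)$ changes by at most $\Lambda\gamma^{\ell-1}$. The logistic function is $\frac14$-Lipschitz, so $\psi$ is $\frac\Lambda4\gamma^{\ell-1}$-Lipschitz for Hamming distance.

Couple $P_i$ and $P_j$ from the top down, using an optimal coupling at each vertex. By (3), the expected Hamming distance is at most $S_\ell(v)$. $\square$

Fix $\varepsilon\in(0,1)$. For large $L$, put
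$$s=\lceil\log L\rceil,\qquad M=(1+\varepsilon)\frac L{\log L}.$$
Let $\xi_x$ be the number of children of $x$ in $T^h$. Call $x$ *heavy* if $\xi_x\ge L/s^5$.

**Lemma 7.** There are $\alpha,C_1>0$ such that, for all large $L$ and all $h\ge1$, with probability at least $1-d^he^{-L}$ every $v\in T^h$ satisfies:

* **(T1)** $\xi_v\le L$.
* **(T2)** For all $\ell\ge1$, at most $Le^{C_1\ell}$ vertices of $T_v$ are within distance $\ell$ of $v$.
* **(T3)** For all $\ell\ge1$, $\rho_\ell(v)\le Le^{-\alpha\ell}$.
* **(T4)** The heavy vertices of $T_v$ at distance less than $s^3$ from $v$ have at most $M$ children in total.

*Proof.* The expected size of $T^h$ is $O(d^h)$. By the branching property, it suffices to exclude for each $v$ an event that depends only on the descendants of $v$ and has probability $o(e^{-L})$, uniformly in the height of $v$.

By (1) and Vandermonde's identity, a sum of $k$ independent copies of $\xi$ has $r$-th factorial moment at most $(kA)^r$. Hence
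$$\mathbb P(\xi_1+\dots+\xi_k\ge r)\le(kA)^r/r!. \tag{8}$$
The case $k=1$ handles (T1).

Apply Lemma 5 with $t=2L+\ell$ and $\eta=\frac12\log(1/\gamma)$. The failure probabilities, summed over $\ell$, are $O(e^{-2L})$. The bounds on $Z_\ell$ give (T2). Lemma 6 gives
$$\rho_\ell(v)^2\le C(\ell+1)(2L+\ell)\gamma^{\ell/2},$$
which implies (T3) for large $L$, with $\alpha=\frac18\log(1/\gamma)$.

For (T4), label the potential descendants of $v$ by finite words of positive integers, each word carrying an independent copy of $\xi$. Suppose (T1) holds everywhere and (T4) fails at $v$. Then some set of at most $s^5$ words, each of length less than $s^3$ and with letters at most $L$, has total offspring greater than $M$.

There are at most $L^{s^8}=e^{o(L)}$ such sets. By (8), each has total offspring greater than $M$ with probability at most $e^{-(1+\varepsilon-o(1))L}$. $\square$

Call a tree satisfying (T1)–(T4) *typical*. In proving the upper bounds we may assume $d^h\le e^L$, so that $h=O(L)$. On a typical tree, (T2) then gives $\log\log(1/\nu_{\min})=O(L)$. By (F1), it remains only to bound $C_{\rm LS}$.

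## 5. From non-reconstruction to a log-Sobolev inequality

The next proposition adapts the recursions of [14] and [5]. It requires local mixing only for most boundary conditions of each block.

**Proposition 8.** Let $(X_v)_{v\in T^h}$ be finite-valued random variables. Assume that for each $v$, conditionally on $X_v$ and on all variables outside $T_v$, the vectors $X_{T_u}$ indexed by the children $u$ of $v$ are independent.

Let $f$ be a function of $X$, and let $\mathcal E_u\ge0$ be numbers. For each $v$, choose a set $B_v$ with $v\in B_v\subseteq T_v$, and a set $G_v$ of values of $O_v:=X_{T_v\setminus B_v}$. Suppose that $\rho\le1/(30(h+1))$ and that the following hold for every $v$.

(i) Conditionally on any configuration outside $T_v$:

* each possible value of $X_v$ has probability at least $b$;
* the laws of $O_v$ given two possible values of $X_v$ are within $\rho$ in total variation;
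* given any possible value of $X_v$, the event $O_v\notin G_v$ has probability at most $\rho$.

(ii) $\mathbb E[\mathbf 1_{O_v\in G_v}\operatorname{Var}_{B_v}f]\le R\sum_{u\in B_v}\mathcal E_u$.

Then
$$\operatorname{Ent}f^2\le6\big(2+\log(1/b)\big)(h+1)^2R\sum_u\mathcal E_u .$$

*Proof.* Let $f_v$ be the conditional expectation of $f$ given $X_v$ and the variables outside $T_v$. Put
$$V_v=\mathbb E\operatorname{Var}_{T_v}f,\qquad Q_v=\mathbb E\operatorname{Var}_{T_v}f_v.$$
The law of total variance and (F2) give $V_v\le Q_v+\sum_{u\text{ child of }v}V_u$. Hence $V_v\le\sum_{u\in T_v}Q_u$, and
$$\sum_vV_v\le(h+1)\sum_vQ_v. \tag{9}$$

Fix $v$, condition on the variables outside $T_v$, and subtract the conditional mean from $f$. Write $f=f_1+f_2+\phi$, where
$$\phi=\mathbb E[f\mid O_v],\qquad f_1=(f-\phi)\mathbf 1_{O_v\in G_v},\qquad f_2=(f-\phi)\mathbf 1_{O_v\notin G_v}.$$
By Jensen's inequality and Cauchy–Schwarz respectively,
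$$\mathbb E\big[\mathbb E[f_1\mid X_v]^2\big]\le\mathbb E[\mathbf 1_{O_v\in G_v}\operatorname{Var}_{B_v}f],\qquad \mathbb E\big[\mathbb E[f_2\mid X_v]^2\big]\le\rho\operatorname{Var}f .$$
Let $P_i$ be the law of $O_v$ given $X_v=i$, and let $P$ be their mixture. Since $\phi$ has mean zero,
$$\mathbb E[\phi\mid X_v=i]^2=\Big(\sum\phi\,(P_i-P)\Big)^2\le2\rho\sum\phi^2\,(P_i+P).$$
The average of the right side over $i$ is at most $4\rho\operatorname{Var}f$.

Combine the three bounds, average over the conditioning, and use (ii). This gives
$$Q_v\le3R\sum_{u\in B_v}\mathcal E_u+15\rho V_v .$$
Each $u$ lies in at most $h+1$ blocks, and $15\rho(h+1)\le\frac12$. So (9) yields
$$\sum_vV_v\le6(h+1)^2R\sum_u\mathcal E_u. \tag{10}$$

Conditionally on the variables outside $T_v$, (F4) gives
$$\operatorname{Ent}\mathbb E[f^2\mid X_v]\le\big(2+\log\tfrac1b\big)\operatorname{Var}\sqrt{\mathbb E[f^2\mid X_v]}\le\big(2+\log\tfrac1b\big)\operatorname{Var}f.$$
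The second inequality holds because $\mathbb E\sqrt{\mathbb E[f^2\mid X_v]}\ge|\mathbb Ef|$. The entropy chain rule and (F2) now give
$$\mathbb E\operatorname{Ent}_{T_v}f^2\le\big(2+\log\tfrac1b\big)V_v+\sum_{u\text{ child of }v}\mathbb E\operatorname{Ent}_{T_u}f^2 .$$
Iterate from the root and apply (10). $\square$

## 6. Proof of Theorem 2

We first prove a local bound that does not depend on degrees.

**Lemma 9.** Let $U$ be a tree with $k\ge1$ edges, and let $W$ be any set of its vertices. The measure proportional to $w^{|\omega|}q^{k_W(\omega)}$ has $C_{\rm P}\le k^{\zeta}$, where $\zeta=\log q/\log(3/2)$.

*Proof.* For $k=1$ we have $C_{\rm P}=1$.

For $k\ge2$, the tree $U$ is the union of two subtrees $U_1,U_2$ that share exactly one vertex and have at most $2k/3$ edges each. To see this, take a centroid of $U$, that is, a vertex whose removal leaves components with at most half the vertices. Each branch at it has at most $\lfloor(k+1)/2\rfloor\le2k/3$ edges. If some branch has at least $k/3$ edges, take it as $U_1$. Otherwise collect branches until their total first reaches $k/3$.

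Gluing $U_1$ to $U_2$ merges only the two clusters of the common vertex. Thus
$$k_W(\omega)-k_{W\cap U_1}(\omega_{U_1})-k_{W\cap U_2}(\omega_{U_2})\in\{-1,0\}.$$
By (F2), (F3) and induction, $C_{\rm P}\le q(2k/3)^\zeta=k^\zeta$. $\square$

Fix a typical tree and a function $f(\omega)$. Let $e_v$ be the edge from $v$ to its parent. We apply Proposition 8 to the two-colour coupling, with
$$X_v=(\sigma_v,\omega_{e_v}),\qquad \mathcal E_v=\mathbb E_\pi\operatorname{Var}_{e_v}f.$$
At the root, set $X_o=\sigma_o$ and $\mathcal E_o=0$. The conditional independence assumption follows from the product form of the joint weight.

Let $\ell=\lceil(3/\alpha)\log L\rceil$. Let $B_v$ consist of the vertices of $T_v$ within distance $\ell$ of $v$, and let $G_v$ contain all values. By (T2), $|B_v|\le L^{O(1)}$.

*Condition (i).* Given $X_v$ and the variables outside $T_v$, the law of $O_v$ depends only on $\sigma_v$. It does so only through the spins at distance $\ell$ below $v$. By (T3) we may take $\rho=L^{-2}$, which is at most $1/(30(h+1))$ for large $L$. By (T1), $H_v\le\beta L$ for $v\notin\partial$, so we may take $b=e^{-O(L)}$.

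*Condition (ii).* The edges $F=\{e_u:u\in B_v\setminus\{o\}\}$ form a subtree. Conditioning on less information increases expected conditional variance, so
$$\mathbb E\operatorname{Var}_{B_v}f\le\mathbb E_\pi\operatorname{Var}_Ff .$$
Edges outside $F$ cannot join two vertices of this subtree. They can only join individual vertices to $\partial$. So every conditional law of $\pi$ on $F$ has the form in Lemma 9, and (ii) holds with $R=L^{O(1)}$.

Proposition 8 gives $C_{\rm LS}\le L^{O(1)}$, and (F1) gives the mixing bound.

For the last assertion, take $L=2h\log d$ and apply Borel–Cantelli. By the Kesten–Stigum theorem, $Z_h/d^h$ has a positive finite limit almost surely on survival, so $\log N\sim h\log d$. $\square$

## 7. Proof of Theorem 1(a)

### 7.1 The cost of recolouring a vertex

**Lemma 10.** Let $U\subseteq T^h\setminus\partial$ be connected, let $x\in U$, and let $\nu$ be $\mu$ conditioned on the spins outside $U$. Let $n_a$ be the number of neighbours of $x$ with colour $a$. For $j\ne+$, put
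$$r_j=\mathbb E_\nu\big[\min\{1,e^{\beta(n_+-n_j)}\}\mid\sigma_x=j\big],\qquad \Gamma=\frac{6q}{\min_{j\ne+}r_j}.$$
Then, with $U'$ ranging over the components of $U\setminus\{x\}$,
$$\operatorname{Var}_\nu f\le\Gamma\Big(\mathbb E_\nu\operatorname{Var}_xf+\sum_{U'}\mathbb E_\nu\operatorname{Var}_{U'}f\Big).$$

*Proof.* Put $p_i=\nu(\sigma_x=i)$, $F_i=\mathbb E_\nu[f\mid\sigma_x=i]$ and $V=\mathbb E_\nu\operatorname{Var}(f\mid\sigma_x)$. By (F2), $V\le\sum_{U'}\mathbb E_\nu\operatorname{Var}_{U'}f$. Also
$$\operatorname{Var}_\nu f\le V+\sum_{j\ne+}p_j(F_j-F_+)^2.$$

Let $y$ denote a colouring of $U\setminus\{x\}$. The weights $m_j(y)=\min\{\nu(j,y),\nu(+,y)\}$ sum to $p_jr_j$. Write
$$F_j-F_+=\big(F_j-f(j,y)\big)+\big(f(j,y)-f(+,y)\big)+\big(f(+,y)-F_+\big).$$
Square this identity and sum against $m_j$. The squares of the first and third terms contribute at most $V$ together. The square of the middle term contributes at most $2\mathbb E_\nu\operatorname{Var}_xf$. Hence
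$$p_jr_j(F_j-F_+)^2\le3V+6\,\mathbb E_\nu\operatorname{Var}_xf .$$
Divide by $r_j$ and sum over $j\ne+$. $\square$

Put $z_0=e^\beta+q-1$. Let $\chi$ take the values $1,-1,0$ with probabilities $1/z_0$, $e^\beta/z_0$ and $(q-2)/z_0$. Then
$$\mathbb Ee^{\beta\chi/2}=e^{-c}. \tag{11}$$

Tilting the law of $\chi$ by $e^{\beta\chi/2}$ makes it symmetric. By symmetry and Chebyshev's inequality, a sum of $k$ independent tilted copies lies in $[0,2\sqrt k]$ with probability at least $3/8$. Undoing the tilt gives, for independent copies $\chi_i$ of $\chi$,
$$\mathbb P(\chi_1+\dots+\chi_k\ge0)\ge\tfrac38\,e^{-ck-\beta\sqrt k}. \tag{12}$$

For $j\ne+$, the inequality $H_u\ge0$ gives $K_u(j,+)\ge1/z_0$ and $K_u(j,j)\le e^\beta/z_0$. Therefore
$$\text{if }\sigma_u\sim K_u(j,\cdot),\text{ then }\mathbf 1_{\sigma_u=+}-\mathbf 1_{\sigma_u=j}\text{ stochastically dominates }\chi. \tag{13}$$

An arbitrary boundary condition on a block can destroy (13). We now choose blocks for which most boundary conditions barely change the relevant kernels.

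### 7.2 Blocks and good boundary conditions

Fix a typical tree. We apply Proposition 8 with $X_v=\sigma_v$ and $\mathcal E_u=\mathbb E\operatorname{Var}_uf$. As before, we may take $b=e^{-O(L)}$.

Fix $v$. Divide the first $s^3$ levels of $T_v$ into $s$ consecutive windows of $s^2$ levels each. By (T4), there is a window $[\ell-s^2,\ell)$ whose heavy vertices have at most $M/s$ children in total. Here $s^2\le\ell\le s^3$.

Let $B_v$ consist of the vertices of $T_v$ at distance less than $\ell$ from $v$. A *hub* is a heavy vertex of $T_v$ at distance less than $\ell-s^2$ from $v$.

Let $u\notin\partial$ be a child of a hub. Let $P_a^u$ be the law of the spins on $T_u\setminus B_v$ given $\sigma_u=a$. These vertices are at distance at least $s^2$ from $u$. So by (T3), the laws $P^u_a$ are pairwise within
$$\rho_0=Le^{-\alpha s^2}$$
in total variation. Define $G_v$ to be the set of boundary conditions $z$ such that
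$$P_a^u(z_{T_u\setminus B_v})\le(1+1/L)\,P_{a'}^u(z_{T_u\setminus B_v})\quad\text{for all such }u\text{ and all }a,a'. \tag{14}$$

Let $E$ be the event that (14) fails for a given triple $u,a,a'$. Then
$$P^u_{a'}(E)/L\le P^u_a(E)-P^u_{a'}(E)\le\rho_0.$$
So $E$ has probability at most $(L+1)\rho_0$ given any value of $\sigma_u$. By the Markov property, the same bound holds given $\sigma_v$ and the spins outside $T_v$.

The hubs have at most $M\le L$ children in total, and $\rho_\ell(v)\le\rho_0$. Thus condition (i) holds with $\rho=q^2L(L+1)\rho_0$. This is at most $1/(30(h+1))$ for large $L$.

For $z\in G_v$ and a child $u$ of a hub $x$, Bayes' formula and (14) give
$$\mu(\sigma_u=a\mid\sigma_x=j,\ O_v=z)\ge\frac{K_u(j,a)}{1+1/L}. \tag{15}$$
This also holds trivially when $u\in\partial$.

### 7.3 Mixing inside a block

Put $B=B_v\setminus\partial$, which we may assume is nonempty. Fix the spins outside $B$, with $O_v=z\in G_v$.

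Decompose $B$ recursively: remove a centroid, and repeat in each remaining component. By (T2), every nested chain of pieces has length at most
$$t_*=1+\log_2|B|=O(s^3).$$
For a piece $U$ with centroid $x$, let $\Gamma_x$ be the largest value of $\Gamma$ in Lemma 10 over all colourings of $B\setminus U$. Iterating that lemma shows that the conditional measure on $B$ satisfies
$$C_{\rm P}\le\max_{\text{chains}}\ \prod_{x\text{ a centroid of the chain}}\Gamma_x. \tag{16}$$

For every $x$ we have $r_j\ge e^{-\beta(\xi_x+1)}$, so
$$\log\Gamma_x\le\beta\xi_x+O(1). \tag{17}$$

We improve this when the centroid $x$ of $U$ is a hub. Call a child $u$ of $x$ *intact* if $T_u\cap B\subseteq U$. Every vertex of $B\setminus U$ adjacent to $U$ is an earlier centroid of the chain leading to $U$. So the subtree of each non-intact child contains one of these centroids. Counting the parent too, $x$ has at most $t_*$ neighbours that are not intact children.

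Condition on the spins outside $U$ and on $\sigma_x=j\ne+$. The spins of the intact children are then independent, and their laws satisfy (15). There are at most $L$ of them. Hence their joint law is pointwise at least $e^{-1}\prod_uK_u(j,\cdot)$.

By (12) and (13), the intact children include at least as many vertices of colour $+$ as of colour $j$ with probability at least $\frac3{8e}e^{-c\xi_x-\beta\sqrt L}$. On that event, $n_+-n_j\ge-t_*$. Therefore
$$\log\Gamma_x\le c\,\xi_x+O(\sqrt L+t_*)\qquad\text{for every hub }x. \tag{18}$$

Now sum $\log\Gamma_x$ along a chain.

* By (18) and (T4), hubs contribute at most $cM+O(t_*\sqrt L+t_*^2)$.
* Other heavy vertices lie in the chosen window. By (17), they contribute at most $\beta M/s+O(t_*)$.
* By (17), vertices that are not heavy contribute $O(t_*L/s^5)$.

The total is at most $cM+O(L/s^2)$. By (16), condition (ii) holds with $R=\exp(cM+O(L/s^2))$. Proposition 8 yields
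$$C_{\rm LS}\le O(L^3)\,R\le\exp\Big(\big(c(1+\varepsilon)+o(1)\big)\frac L{\log L}\Big).$$
Since $\varepsilon$ was arbitrary, (F1) completes the proof. $\square$

## 8. Proof of Theorem 1(b)

Recall that, almost surely on survival, $Z_h/d^h$ has a positive finite limit and $\log N\sim h\log d$. The upper bounds follow from part (a) with $L=(1+\varepsilon)h\log d$, by applying Borel–Cantelli and letting $\varepsilon\downarrow0$ along a sequence. By (F1), it remains to bound $C_{\rm P}$ from below.

**Finding a star.** Put $L=h\log d$ and $\Delta=\lfloor(1-\varepsilon)L/\log L\rfloor$. A given vertex at depth $h-2$ has exactly $\Delta$ children, all childless, with probability
$$e^{-d}\frac{(de^{-d})^\Delta}{\Delta!}=e^{-(1-\varepsilon+o(1))L}.$$
These events are independent given $T^{h-2}$. For large $h$, the probability that $Z_{h-2}\ge e^{(1-\varepsilon/2)L}$ and no such vertex exists is at most $\exp(-e^{\varepsilon L/3})$. This is summable in $h$. So, almost surely on survival, such a vertex $v$ exists for all large $h$.

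**A test function.** The children of $v$ are free leaves, so $H_v=0$. Hence $\sigma_v$ takes each colour with probability at least $1/z_0$. Given $\sigma_v=i$, the children are independent. Each has colour $i$ with probability $e^\beta/z_0$, and each other colour with probability $1/z_0$.

Let $n_a$ now count the children of $v$ with colour $a$. Define
$$f=\mathbf 1\{n_+>\max_{j\ne+}n_j\},\qquad E=\{n_j\ge n_{\sigma_v}-2\text{ for some }j\ne\sigma_v\}.$$
Given $\sigma_v=i\neq j$, the difference $n_j-n_i$ is a sum of $\Delta$ independent copies of $\chi$. By (11) and Markov's inequality,
$$\mu(E)\le qe^\beta e^{-c\Delta}.$$

Outside $E$, we have $f=\mathbf 1_{\sigma_v=+}$, and no single-site change alters $f$. Thus $\operatorname{Var}f$ is bounded below by a positive constant for large $h$, while $\mathcal E(f)\le\Delta\,\mu(E)$. Consequently
$$\log C_{\rm P}\ge c\Delta-\log\Delta-O(1)=\big(c(1-\varepsilon)-o(1)\big)\frac{\log N}{\log\log N}.$$
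Let $\varepsilon\downarrow0$ along a sequence. $\square$

## 9. Balls in $G(n,d/n)$

*Proof of Corollary 3.* Fix a centre and a radius $r\le\frac15\log_dn$. Let $\mathsf T$ be the ordered breadth-first search tree of the ball.

The size of $\mathsf T$ is dominated by that of a depth-$r$ Galton–Watson tree with offspring law $\operatorname{Bin}(n,d/n)$. This law satisfies (1) with $A=d$. The second bound of Lemma 5 depends only on $A$, so $|\mathsf T|\le n^{1/4}$ with probability $1-O(n^{-3})$.

Given such a search tree, the unexamined pairs in the ball are edges independently with probability $d/n$. There are at most $n^{1/2}$ such pairs. So the ball has at most five further edges, except with probability $O(n^{-3})$.

If $j+k\le n^{1/4}$, then
$$\mathbb P\big(\operatorname{Bin}(n-j,d/n)=k\big)\le\frac{d^k}{k!}e^{-d(n-j-k)/n}\le e^{dn^{-3/4}}\,\mathbb P(\operatorname{Poi}(d)=k).$$
Multiply this over the explored vertices. For large $n$, every ordered tree with at most $n^{1/4}$ vertices is at most twice as likely for $\mathsf T$ as for the Poisson tree $T^r$. Theorem 2 with $L=3\log n$ now shows that the wired measure on $\mathsf T$ has $C_{\rm LS}\le(\log n)^{O(1)}$, except with probability $O(n^{-14/5})$.

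Compare the wired measure on the ball with the product of the wired measure on $\mathsf T$ and independent Bernoulli$(1-e^{-\beta})$ variables on the extra edges. The extra edges reduce the cluster count by between zero and five. So (F3) applies with $K=q^5$, and (F2) gives the claimed bound for the ball. A union bound over the $O(n\log n)$ centres and radii completes the proof. $\square$

**Consequence for sampling.** Suppose $d$ is large, $q\ge d^{\Omega(d)}$ and $e^\beta-1>q^{1.9/d}$. The reduction [10, Theorem 26], in the form quoted in the proof of [5, Theorem 1], states the following. With high probability, the random-cluster dynamics on the giant component, started with all edges open, is within $\delta\ge1/\operatorname{poly}(n)$ of the ordered phase after
$$O\Big(|E|\,\max_v\frac{t_v}{|E(\mathsf B_v)|}\,\log\frac1\delta\Big)$$
steps. Here $\mathsf B_v$ is the ball of radius $\lfloor\frac15\log_dn\rfloor$ about $v$, and $t_v$ is the time its wired dynamics needs to come within $n^{-3}$ of equilibrium.

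By Corollary 3 and (F1), this is $n(\log n)^{O(1)}$ steps, improving the bound $n^{1+o(1)}$ of [5]. The restrictions on $d$ and $q$ in this application come from the analysis of the phases in [10], and we do not remove them.

## References

1. G. Birkhoff. Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* 85 (1957). For an elementary proof see [9].
2. A. Blanca, Z. Chen, D. Štefankovič, E. Vigoda. The Swendsen–Wang dynamics on trees. arXiv:2007.08068.
3. A. Blanca, R. Gheissari. Sampling from Potts on random graphs of unbounded degree via random-cluster dynamics. *Ann. Appl. Probab.* 33 (2023).
4. A. Blanca, R. Gheissari, H. Park, X. Zhang. Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693.
5. Z. Chen, A. Galanis, L. A. Goldberg, X. Mifsud, P. Smolarova, X. Zhang. Fast mixing for low-temperature Potts models via Poisson trees. arXiv:2607.29495.
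6. Z. Chen, K. Liu, E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. *STOC* 2021.
7. P. Diaconis, L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6 (1996).
8. R. G. Edwards, A. D. Sokal. Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* 38 (1988).
9. S. P. Eveson, R. D. Nussbaum. An elementary proof of the Birkhoff–Hopf theorem. *Math. Proc. Cambridge Philos. Soc.* 117 (1995).
10. A. Galanis, L. A. Goldberg, P. Smolarova. Low-temperature sampling on sparse random graphs. arXiv:2502.08328.
11. A. Galanis, D. Štefankovič. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
12. R. Holley, D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. *J. Stat. Phys.* 46 (1987).
13. Z. Li. Near linear mixing of random-cluster Glauber dynamics on random regular graphs. arXiv:2611.05794.
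14. F. Martinelli, A. Sinclair, D. Weitz. Glauber dynamics on trees: boundary conditions and mixing time. *Comm. Math. Phys.* 250 (2004).
15. F. Martinelli, A. Sinclair, D. Weitz. Fast mixing for independent sets, colorings, and other models on trees. *Random Structures Algorithms* 31 (2007).
16. E. Mossel, A. Sly. Rapid mixing of Gibbs sampling on graphs that are sparse on average. arXiv:0704.3603.
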